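\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bM}{\boldsymbol M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Point processes with prescribed diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realizability problem asks when a density and a pair correlation function belong to a point process on $\R^d$. We solve it for weak correlations, in every dimension. If the pair correlation is close enough to one, in a scale-invariant sense that does not involve the density, then it is realizable if and only if its structure factor is nonnegative. This determines the maximal realizable density exactly. Equivalently, every nonnegative structure factor with a mild decay to one is realized exactly, at all frequencies, at every sufficiently high density. The structure factor may vanish on sets of positive measure and may have a singular part. For $d\ge2$ and an almost everywhere continuous structure factor, the process can be chosen mixing, and also isotropic if the target is radial. In all cases the target is the diffraction of a single point set with unit weights. The proof replaces the sites of a random net by clusters with prescribed means, and balances their diagonal scattering by a fixed point argument.
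\end{abstract}

\tableofcontents

\section{Introduction}

A scattering experiment records the two-point statistics of a configuration of particles. The \emph{realizability problem} asks which two-point statistics can occur. It arose in the theory of fluids more than sixty years ago \cite{Yamada,GP}, and it reappears in the design of materials with a given scattering pattern \cite{ZT} and in sphere packing \cite{TS}. Two conditions are clearly necessary: the pair correlation function and the structure factor must both be nonnegative. In general they are not sufficient, because particles come in whole numbers \cite{Yamada,CL}.

Do they become sufficient when the pair correlation is close to its Poisson value? We prove that they do, in every dimension and at every density. This is not a small perturbation of the Poisson process. At high density a weak correlation can make the structure factor vanish at the origin, or on a whole region. In the latter case almost every realization must satisfy infinitely many exact linear constraints.

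Kuna, Lebowitz and Speer \cite[Sec.~1]{KLS} pose the problem as that of finding the supremum $\bar\rho(g)$ of the densities at which a given pair correlation $g$ is realizable. Their construction, which extends that of Ambartzumian and Sukiasian \cite{AmS}, works at low density. For $g\le1$ it stops a factor $e$ below the \emph{terminal density}, at which the structure factor first touches zero. We show that weak correlations are realizable up to and including the terminal density.

To state the results, write $m_d$ for Lebesgue measure and $B_R$ for the closed ball of radius $R$ about the origin. A pair $(\rho,g)$ is \emph{realizable} if there is a stationary simple point process $\Pi$ of intensity $\rho$ such that
\[
 \E\sum_{x,y\in\Pi,\ x\ne y}\varphi(x,y)=\rho^2\iint\varphi(x,y)\,g(x-y)\,dx\,dy,
 \qquad \varphi\in C_c(\R^{2d}).
\]
We consider pair correlations of the form
\begin{equation}\label{eq:g}
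 g(x)=1+\int e^{2\pi i\langle x,\lambda\rangle}\,d\nu(\lambda),
\end{equation}
where $\nu$ is a finite signed measure that is symmetric, that is, invariant under $\lambda\mapsto-\lambda$. The spectral measure of a realizing process is then $\rho\,(m_d+\rho\nu)$. When $m_d+\rho\nu$ has a density $S$, this density is the \emph{structure factor}. We measure the strength of the correlation by
\[
 \bM(\nu):=|\nu|(\R^d)+\inf\Bigl\{\int h\,dm_d:\ h\ge0\text{ radial and nonincreasing},\ \nu\ge-h\,m_d\Bigr\}.
\]
This quantity is unchanged when $g$ is dilated, and $|g-1|\le\bM(\nu)$.

\subsection{Main results}

\paragraph{Realizability of weak correlations.}
The central result is the following criterion.

\begin{teo}\label{thm:main}
For every $d\ge1$ there is $c_d\in(0,1)$ with the following property. Let $g$ be given by \eqref{eq:g}, with $\bM(\nu)<c_d$, and let $\rho>0$. Then $(\rho,g)$ is realizable if and only if
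\begin{equation}\label{eq:pos}
 m_d+\rho\nu\ge0 .
\end{equation}
\end{teo}

The negative part of such a $\nu$ has a density. If $\|\nu_-\|_\infty$ denotes its essential supremum, the theorem gives
\[
 \bar\rho(g)=\frac1{\|\nu_-\|_\infty},
\]
and this density is attained whenever it is finite and positive.

\paragraph{Mixing realizations.}
A realizing process could be an average of long-range ordered configurations. In dimension at least two this can be avoided.

\begin{teo}\label{thm:mixing}
Let $d\ge2$, and suppose that $\bM(\nu)<c_d$ and that \eqref{eq:pos} holds. If $\nu$ has a density that is continuous almost everywhere, then $(\rho,g)$ is realized by a factor of a marked Poisson process, and hence by a mixing process. If that density is radial, the process can also be chosen isotropic.
\end{teo}

The restriction on $d$ is necessary. On the line, an ergodic point process whose structure factor satisfies $\int_{-1}^1S(\lambda)\lambda^{-2}\,d\lambda<\infty$ has a nonzero dynamical eigenvalue \cite{Bj1}; see also \cite{AGL}.

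\paragraph{Prescribed structure factors.}
One can also fix the structure factor and let the density vary. Taking $\nu=\rho^{-1}(S-1)m_d$ in the two theorems gives the next statement.

\begin{cor}\label{cor:S}
Let $S\ge0$ be even, with $S-1$ integrable and $1-S\le h$ for an integrable radial nonincreasing function $h$. Then $S$ is the structure factor of a stationary simple point process of intensity $\rho$ whenever
\[
 \rho>c_d^{-1}\bigl(\|S-1\|_1+\|h\|_1\bigr).
\]
If $d\ge2$ and $S$ is continuous almost everywhere, the process can be chosen mixing, and also isotropic if $S$ is radial.
\end{cor}

The threshold has the right order. If $S\le1$ is radial and nondecreasing, it reads $\rho>2c_d^{-1}\|S-1\|_1$, while $g(0)\ge0$ forces $\rho\ge\|S-1\|_1$.

\paragraph{Diffraction of a single configuration.}
The autocorrelation of a point set $\Lambda$ is the vague limit of $m_d(B_R)^{-1}\sum_{x,y\in\Lambda\cap B_R}\delta_{x-y}$ as $R\to\infty$. Its Fourier transform is the diffraction of $\Lambda$.

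\begin{teo}\label{thm:set}
Suppose that $\bM(\nu)<c_d$ and that \eqref{eq:pos} holds. Then there is a relatively dense set $\Lambda\subset\R^d$, with boundedly many points in each unit ball, whose autocorrelation exists and whose diffraction is
\[
 \rho^2\delta_0+\rho\,m_d+\rho^2\nu .
\]
\end{teo}

In particular, apart from the central peak, every finite positive symmetric measure on a ball is the diffraction of a point set in that ball (Example~\ref{ex:singular}).

These results do not settle the problem for strong correlations. The constant $c_d$ is small and we do not compute it, and pair correlations with a hard core are not covered. We also do not know whether the second term in $\bM(\nu)$ can be omitted.

\paragraph{The diagonal term.}
Our starting point is the separation of diagonal and off-diagonal pairs used by Antezana and Scazzola \cite{AS}, which has its roots in \cite{Hof,BBM}. Suppose that a configuration has diffraction $\widehat\gamma$ and diagonal energy density $\boldsymbol E$. They show that replacing its atoms by independent copies of a bounded random measure $\Theta$ produces the diffraction
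\begin{equation}\label{eq:AS}
 |\E\widehat\Theta|^2\,\widehat\gamma+\boldsymbol E\,\Var(\widehat\Theta)\,m_d .
\end{equation}
Pairs with different parents see only the mean mark. The rest is a diagonal term, which they subtract in order to recover $\widehat\gamma$.

We use this separation to construct a configuration. The sites of a fine random net are replaced by clusters whose means add up exactly to $\rho+f$, where $f$ is a bounded random field. The net then disappears from the coherent term, which becomes the spectrum of $f$. It remains to give $f$ the difference between the target and the diagonal term as its spectrum. There are two difficulties. First, this difference must be nonnegative even where the target vanishes. We therefore cancel the low-frequency part of the diagonal term exactly, by moving one point of each cluster, while keeping the total mean equal to $\rho+f$. Second, the diagonal term depends on $f$. This circularity is resolved by Schauder's theorem.

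\subsection{Relation with previous results}

Table~\ref{tab} compares our theorems with the two closest kinds of construction.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{2cm}>{\raggedright\arraybackslash}p{4.1cm}>{\raggedright\arraybackslash}p{4.1cm}>{\raggedright\arraybackslash}p{4.1cm}@{}}
\hline
 & Low-density expansions \cite{AmS,KLS} & Cell constructions \cite{GJT,LK,Bj2} & This paper\\
\hline
Prescribed & all of $g$ & decay of the spectrum at the origin & all of $g$\\
Hypothesis & $g-1\in L^1$ and a stability bound $b\ge1$ & no target $g$ & $\bM(\nu)<c_d$\\
Densities & $\rho\le(eb\|g-1\|_1)^{-1}$ & no target $g$ & every $\rho$ allowed by \eqref{eq:pos}\\
Zeros of $S$ & none, as $S\ge1-1/e$ & at the origin & as prescribed\\
\hline
\end{tabular}
\caption{Constructions of point processes with controlled two-point statistics.}
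\label{tab}
\end{table}

The stability hypothesis of \cite[Thm.~3.1]{KLS} allows hard cores, but for an everywhere positive $g$ it forces $g\le1$. Frommer \cite{Fr} weakened this hypothesis, still at low density. Costin and Lebowitz \cite{CL} gave explicit constructions on the line. A necessary and sufficient criterion for general $g$ appears in \cite{KLS2}. It requires testing against every quadratic functional that is nonnegative on point configurations. Theorem~\ref{thm:main} shows that, for weak correlations, the squares of affine functionals suffice. Torquato and Stillinger \cite{TS} conjectured that the two nonnegativity conditions suffice in a different regime, that of hard cores in high dimension, which we do not address.

Special targets are realized by determinantal processes, Cox processes, perturbed lattices and superpositions of these. General structure factors, including hyperuniform ones, were studied numerically by Zhang and Torquato \cite{ZT}. Lenz and Moody \cite{LM} solved the inverse problem for pure point diffraction within a class of generalized stationary processes, which need not be point sets.

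Several of our tools have precedents. Filling cells by a fixed number of points goes back to Gabrielli, Joyce and Torquato \cite{GJT}. It was developed by Lotz and Klatt \cite{LK}, who also use random measures as marks to build a nonnegative field with a spectral gap. Bj\"orklund \cite{Bj2} makes cell masses integral by sending their fractional parts to infinity along a one-ended forest. Lemma~\ref{lem:round} is an elementary variant of that step; compare also the rounding of flows in \cite{MU}. Cancelling low frequencies by small displacements is the principle of the collective coordinate method \cite{UST}. On the line it was carried out with the implicit function theorem by Kolountzakis and Lev \cite{KL}, following Kargaev. Further point processes with a spectral gap are constructed in \cite{Bj1}. These constructions control the spectrum of the points near the origin, whereas here it is prescribed at every frequency.

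\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains a conditional form of \eqref{eq:AS} and the rounding lemma. Section~\ref{sec:fields} constructs bounded fields with a given spectrum. Section~\ref{sec:corr} develops the low-frequency correction, and Section~\ref{sec:clusters} uses it to build a point process with conditional mean $\rho+f$. Section~\ref{sec:spec} estimates the spectrum of that process. The main theorems are proved in Section~\ref{sec:proofs}, which ends with examples.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $B_R(x)=x+B_R$ and $Q=[0,1)^d$. We put $e_\lambda(x)=e^{-2\pi i\langle\lambda,x\rangle}$ and $\widehat\varphi(\lambda)=\int\varphi\,e_\lambda\,dm_d$. The constant in $A\lesssim B$ may depend on $d$, on an order of differentiation or decay, and on the number $K$ of Section~\ref{sec:corr}. That number will eventually be fixed in terms of $d$. The constant never depends on the scale $\ell$, on the target, or on the realization.

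\subsection{Spectral measures and conditional pair sums}

All our random measures are real and translation bounded with a deterministic constant. The \emph{spectral measure} of a stationary random measure $\Xi$ is the unique symmetric positive measure $\sigma_\Xi$ such that
\[
 \Var\Xi(\varphi)=\int|\widehat\varphi|^2\,d\sigma_\Xi
\]
for real Schwartz functions $\varphi$; see \cite[Ch.~8]{DVJ}. A stationary simple point process of intensity $\rho$ has pair correlation \eqref{eq:g} exactly when its spectral measure is $\rho m_d+\rho^2\nu$.

By a \emph{field} we mean a stationary, centered, real, continuous random function $f$ that is bounded by a deterministic constant. We identify it with $f\,m_d$. Its spectral measure is finite. A \emph{Poisson factor} is a measurable, translation-equivariant function of countably many independent homogeneous Poisson processes with i.i.d.\ marks. Poisson factors are mixing.

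Consider a stationary process $\Pi=\sum_i\delta_{P_i}$ sampled in a jointly stationary environment that generates a sigma-algebra $\cG$. The indices $i$ and their parent sites $p(i)\in\R^d$ are $\cG$-measurable. We assume that $|P_i-p(i)|\le1$ and that boundedly many indices have their parent in any unit cube. Put
\[
 \Gamma_{ij}(\lambda):=\E[e_\lambda(P_i-P_j)\mid\cG]
 -\E[e_\lambda(P_i)\mid\cG]\;\overline{\E[e_\lambda(P_j)\mid\cG]} .
\]

\begin{lem}\label{lem:pair}
Suppose that $\E[\Pi\mid\cG]=(\rho+f)m_d$ for a field $f$, and that $\sum_j\|\Gamma_{ij}\|_\infty$ is bounded by a deterministic constant. Then the function
\[
 s(\lambda):=\operatorname{Re}\E\sum_{i:\,p(i)\in Q}\ \sum_j\Gamma_{ij}(\lambda)
\]
is even, bounded, continuous and nonnegative, and for real Schwartz functions $\varphi$,
\begin{equation}\label{eq:condvar}
 \E\Var(\Pi(\varphi)\mid\cG)=\int|\widehat\varphi|^2s\,dm_d .
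\end{equation}
In particular, $\sigma_\Pi=\sigma_f+s\,m_d$.
\end{lem}

\begin{proof}
The hypothesis makes $s$ bounded and continuous, and $s$ is even because $\Gamma_{ij}(-\lambda)=\overline{\Gamma_{ij}(\lambda)}$. For compactly supported $\varphi$, Campbell's formula shows that the left side of \eqref{eq:condvar} equals
\[
 \E\sum_{i:\,p(i)\in Q}\ \sum_j\int\Cov\bigl(\varphi(P_i+x),\varphi(P_j+x)\mid\cG\bigr)\,dx .
\]
By Plancherel's theorem the integral is $\int|\widehat\varphi|^2\Gamma_{ij}\,dm_d$. This gives \eqref{eq:condvar}, which extends to Schwartz functions by translation boundedness and implies $s\ge0$. The last assertion is the law of total variance.
\end{proof}

Let $U,V$ be bounded functions of countably many independent variables. Write $\osc_kU$ for the largest change in $U$ when only the $k$th variable is changed. The $k$th Doob martingale difference of $U$ is bounded by $\osc_kU$, so orthogonality of these differences gives
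\begin{equation}\label{eq:osc}
 |\E[U\overline V]-\E U\,\overline{\E V}|\le\sum_k\osc_kU\,\osc_kV .
\end{equation}

\subsection{Random nets and integer masses}

An \emph{$\ell$-net} is a set $X\subset\R^d$ with mutual distances at least $\ell$ such that the balls $B_\ell(p)$, $p\in X$, cover $\R^d$. A random $1$-net can be built as follows. Examine a sequence of independent unit Poisson processes in turn. Accept a point if no other point of the same process, and no previously accepted point, lies within distance one. Almost surely, every rational ball contains at some stage a point that meets the first requirement. Hence the closed set of points within distance one of the accepted set is dense, and so equals $\R^d$. We call the dilate of the accepted set by $\ell$ the \emph{random $\ell$-net}. It is an isotropic Poisson factor of intensity $\iota\ell^{-d}$, where $\iota=\iota(d)>0$.

Fix a smooth radial $\chi\ge0$, positive on $B_1$ and supported in $B_2$. To an $\ell$-net $X$ we associate the partition of unity
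\[
 \chi_p(x)=\frac{\chi((x-p)/\ell)}{\sum_{q\in X}\chi((x-q)/\ell)},\qquad p\in X .
\]
The function $\chi_p$ is supported in $B_{2\ell}(p)$, and $|\nabla^k\chi_p|\lesssim\ell^{-k}$.

\begin{lem}\label{lem:round}
Let $X$ be the random $\ell$-net and let $(\alpha_p)_{p\in X}$ be real weights, jointly stationary with $X$. Using additional independent randomness, one can construct jointly stationary numbers $\tau_{pq}=-\tau_{qp}\in[-1,1]$, equal to zero unless $|p-q|\le3\ell$, such that
\[
 \alpha_p+\sum_q\tau_{pq}\in\Z\qquad\text{for all }p\in X .
\]
If a sequence of weight families, chosen independently of the additional randomness, converges at every site to $(\alpha_p)$, then almost surely each $\tau_{pq}$ converges to its value for $(\alpha_p)$. For $d\ge2$, the additional randomness consists of marked Poisson processes and i.i.d.\ marks on $X$, and the construction commutes with isometries.
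\end{lem}

\begin{proof}
Let $d\ge2$. Put $X_0=X$ and take independent random $2^j\ell$-nets $X_j$, $j\ge1$. Ties will be broken by i.i.d.\ labels. For $z\in X_j$, let $z^+$ be the nearest point of $X_{j+1}$. Let $\alpha(z)$ be the sum of $\alpha_p$ over the finitely many $p\in X$ that reach $z$ in $j$ such steps. Divide the segment $[z,z^+]$ into $2^{j+1}$ equal parts, and replace the endpoints and division points by their nearest points in $X$. This gives a path in $X$ with steps of length at most $3\ell$. Send the amount $\alpha(z)$ along it.

For fixed $\ell$, the expected number of paths of level $j$ that meet a given ball is $O(2^{-jd}2^j)$, by Campbell's formula. This is summable, so the paths form a locally finite family and define a flow $\Phi_{pq}=-\Phi_{qp}$. The net outflow at $p$ from the levels up to $j$ telescopes. It equals $\alpha_p$ minus the amounts carried by the paths of level $j+1$ that start at $p$. There are no such paths for large $j$, so $\sum_q\Phi_{pq}=\alpha_p$.

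Take further i.i.d.\ variables $U_p$, uniform on $[0,1)$. If $p$ has a smaller label than $q$, put $\tau_{pq}=\lfloor\Phi_{pq}+U_p\rfloor-\Phi_{pq}=-\tau_{qp}$. Then $\Phi+\tau$ is integer valued, which proves the first assertion. Each $\Phi_{pq}$ is a finite linear combination of the weights, and almost surely $\Phi_{pq}+U_p\notin\Z$. This gives the continuity.

For $d=1$, list $X$ in increasing order as $(p_k)_{k\in\Z}$. The solutions of $y_k-y_{k-1}=-\alpha_{p_k}$ in $\R/\Z$ form a circle. Choose one uniformly, and let $\tau_{p_kp_{k+1}}\in[0,1)$ represent $y_k$. The law of this choice does not depend on the listing, so it is stationary. For the continuity, keep $y_0$ fixed and note that almost surely no $y_k$ is zero.
\end{proof}

\section{Bounded fields with prescribed spectrum}\label{sec:fields}

Gaussian fields can have any spectrum, but they are unbounded, and we need $\rho+f$ to be positive. We use centered marks instead, for which only the diagonal term of \eqref{eq:AS} survives.

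\begin{prop}\label{prop:fields}
\textup{(i)} Every finite positive symmetric measure $\sigma$ is the spectral measure of a field bounded by $(2\sigma(\R^d))^{1/2}$.

\textup{(ii)} Let $\mathcal K$ be a family of even nonnegative functions that is dominated by an integrable function and equicontinuous at almost every point. Then there are fields $f_G$, $G\in\mathcal K$, each a Poisson factor, such that
\[
 \sigma_{f_G}=G\,m_d,\qquad |f_G|\le C_d\bigl(1+\|G\|_1^{1/2}\bigr).
\]
The law of $f_G$ in $C(\R^d)$ is continuous under uniform convergence of $G$ within $\mathcal K$. It is isotropic if $G$ is radial.
\end{prop}

\begin{proof}
For (i), take $(2\sigma(\R^d))^{1/2}\cos(2\pi\langle L,x\rangle+\vartheta)$, where $L$ has law $\sigma/\sigma(\R^d)$ and $\vartheta$ is an independent uniform phase.

For (ii), fix a real radial Schwartz function $\phi$ with $\|\phi\|_2=1$ and $\widehat\phi$ supported in $B_1$. Then $\Delta_\varepsilon(\lambda)=\varepsilon^{-d}|\widehat\phi(\lambda/\varepsilon)|^2$ is a probability density supported in $B_\varepsilon$. Given an even integrable $F\ge0$, let $X$ be the random $\varepsilon^{-1}$-net and consider the field
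\begin{equation}\label{eq:packets}
 \Bigl(\frac{2\|F\|_1}{\iota}\Bigr)^{1/2}\sum_{p\in X}\phi(\varepsilon(x-p))\cos\bigl(2\pi\langle L_p,x-p\rangle+\vartheta_p\bigr).
\end{equation}
Here the $L_p$ have density $F/\|F\|_1$, the phases are uniform, and all these variables are independent. The field is bounded by $C_d\|F\|_1^{1/2}$. Its summands are translates of independent centered copies of one mark $\Theta$, so distinct sites are uncorrelated. Its spectral density is therefore $\iota\varepsilon^d\,\E|\widehat\Theta|^2=\Delta_\varepsilon*F$.

We now write $G$ as a rapidly convergent sum of such densities. Put
\[
 G^\varepsilon(\lambda)=\inf_{|\lambda'-\lambda|<\varepsilon}G(\lambda'),\qquad
 A_\varepsilon G=G-\Delta_\varepsilon*G^\varepsilon .
\]
Then $0\le A_\varepsilon G\le G-G^{2\varepsilon}$. By equicontinuity and dominated convergence, $\|A_\varepsilon G\|_1\to0$ as $\varepsilon\to0$, uniformly on $\mathcal K$. For fixed $\varepsilon$ the functions $\Delta_\varepsilon*G^\varepsilon$ are uniformly Lipschitz, so $A_\varepsilon\mathcal K$ again satisfies the hypotheses. Hence there are scales $\varepsilon_j$, depending only on $\mathcal K$, such that the functions $G_0=G$ and $G_{j+1}=A_{\varepsilon_j}G_j$ satisfy $\|G_j\|_1\le4^{-j}$ for $j\ge1$. It follows that
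\[
 G=\sum_{j\ge0}\Delta_{\varepsilon_j}*G_j^{\varepsilon_j}\qquad\text{in }L^1 .
\]
Let $f_G$ be the sum of independent fields \eqref{eq:packets} with $\varepsilon=\varepsilon_j$ and $F=G_j^{\varepsilon_j}$. The series converges uniformly and has the stated bound and spectrum. All its ingredients are isotropic when $G$ is radial.

Uniform convergence of $G$ implies uniform convergence of each $G_j^{\varepsilon_j}$, and so convergence in $L^1$ by domination. In \eqref{eq:packets} the amplitudes then converge. Unless their limit is zero, the laws of the $L_p$ converge in total variation. Thus each summand converges in law, and the tails of the series are uniformly small.
\end{proof}

\section{Random displacements and the low-frequency correction}\label{sec:corr}

Fix $K\ge1$. For tempered distributions we write $U\equiv V$ if $\widehat U=\widehat V$ on the open ball $\{|\lambda|<K\}$. In this section $X$ is a fixed $\ell$-net, and $\ell$ is small in terms of $d$ and $K$. We displace the sites of $X$ arbitrarily and then correct the displacements, so that the resulting configuration has prescribed low frequencies.

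\subsection{The correction and its locality}

Let $w(x)=(1+|x|)^{-2d-4}$. This weight satisfies
\begin{equation}\label{eq:w}
 w(x+y)\le\frac{w(x)}{w(y)},\qquad
 \ell^d\sum_{p\in X}w(p-x)\lesssim1,\qquad
 \ell^d\sum_{p\in X}w(x-p)w(p-y)\lesssim w(x-y).
\end{equation}
Let $\mathcal B$ be the space of bounded $C^1$ vector fields on $\R^d$ with bounded derivative. For $v\in\mathcal B$ put
\[
 \|v\|_x=\int w(y-x)\sup_{B_1(y)}\bigl(|v|+|\nabla v|\bigr)\,dy,\qquad \|v\|=\sup_x\|v\|_x .
\]
Then $|v(x)|+|\nabla v(x)|\lesssim\|v\|_x$, and $\|\cdot\|$ is equivalent to the usual norm of $\mathcal B$. For a bounded family $t=(t_p)_{p\in X}$ of vectors put
\[
 \|t\|_x=\ell^d\sum_pw(p-x)|t_p|,\qquad \|t\|=\sup_p|t_p| ,
\]
so that $\|t\|_x\lesssim\|t\|$. For a pair $(t,r)$ with $r\in\mathcal B$ we add the corresponding norms. Finally, let $\theta_p=\ell^{-d}\int\chi_p\,dm_d\lesssim1$.

\begin{prop}\label{prop:corr}
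There is $\varepsilon_0=\varepsilon_0(d,K)>0$ such that, for small $\ell$, there is a smooth map $(t,r)\mapsto v(t,r)\in\mathcal B$ on $\{\|t\|<\varepsilon_0,\ \|r\|<\varepsilon_0\}$ with the following properties. The points
\[
 Z_p(t,r)=p+t_p+\theta_p\,v(t,r)(p)
\]
satisfy $|Z_p-p|\le1$ and
\begin{equation}\label{eq:gap}
 \sum_p\delta_{Z_p}\equiv\sum_p\delta_p-\ell^{-d}\dv r .
\end{equation}
For every $k\ge1$, all directions $\omega_1,\dots,\omega_k$ and all $x\in\R^d$,
\begin{equation}\label{eq:local}
 \|D^kv[\omega_1,\dots,\omega_k]\|_x\lesssim\|\omega_1\|_x\prod_{i=2}^k\|\omega_i\| .
\end{equation}
The construction commutes with isometries.
\end{prop}

\begin{proof}
Fix a real radial Schwartz function $\psi$ with $\widehat\psi=1$ on $B_K$. For $z\in\R^d$ define
\[
 \Psi_{p,z}(y)=z\int_0^1\psi(y-p-az)\,da,\qquad\text{so that}\qquad
 \dv\Psi_{p,z}=\psi*(\delta_p-\delta_{p+z}).
\]
By \eqref{eq:w}, $\|F(\cdot-p)\|_x\lesssim w(p-x)$ for $F$ in a fixed bounded subset of the Schwartz space. For $|z|\le1$ this gives
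\begin{equation}\label{eq:Psi}
 \|\Psi_{p,z}\|_x\lesssim|z|\,w(p-x),\qquad \|\nabla_z^k\Psi_{p,z}\|_x\lesssim w(p-x).
\end{equation}
Hence $\mathcal F(z)=\ell^d\sum_p\Psi_{p,z_p}$ is a smooth map from bounded families $z=(z_p)$ to $\mathcal B$. It vanishes at zero, and its derivatives satisfy the analogue of \eqref{eq:local} for $\|z\|\le1$.

Let $Jv=(\theta_pv(p))_p$. If $\ell\le1/4$, then $B_{2\ell}(p)\subset B_1(y)$ for $y\in B_{1/2}(p)$. Averaging over these $y$ gives
\begin{equation}\label{eq:sample}
 \ell^d\sum_pw(p-x)\sup_{B_{2\ell}(p)}\bigl(|v|+|\nabla v|\bigr)\lesssim\|v\|_x .
\end{equation}
In particular $\|Jv\|_x\lesssim\|v\|_x$, and clearly $\|Jv\|\lesssim\|v\|$. We look for a fixed point of
\[
 T(v)=r+\psi*v-\mathcal F(t+Jv).
\]
At $t=0$ and $v=0$ its derivative in the direction $\omega$ is
\[
 \psi*\omega-D\mathcal F(0)J\omega
 =\sum_p\int\chi_p(y)\bigl[\psi(\cdot-y)\omega(y)-\psi(\cdot-p)\omega(p)\bigr]\,dy .
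\]
By the mean value theorem and \eqref{eq:sample}, this has $\|\cdot\|_x$-norm $\lesssim\ell\|\omega\|_x$. Together with the bound on $D^2\mathcal F$, we obtain
\[
 \|D_vT[\omega]\|_x\lesssim(\ell+\|t\|+\|v\|)\,\|\omega\|_x .
\]
Choose $\varepsilon_1$ so that $\ell,\|t\|,\|v\|\le\varepsilon_1$ imply $\|t+Jv\|\le1$ and
\begin{equation}\label{eq:half}
 \|D_vT[\omega]\|_x\le\tfrac12\|\omega\|_x\qquad\text{for all }x .
\end{equation}
Then choose $\varepsilon_0\le\varepsilon_1$ so that $\|T(0)\|\le\varepsilon_1/4$ when $\|t\|,\|r\|<\varepsilon_0$. The map $T$ is a contraction of the ball $\|v\|\le\varepsilon_1$, and its fixed point $v(t,r)$ has norm at most $\varepsilon_1/2$. This fixed point is smooth in $(t,r)$ by the implicit function theorem. It commutes with isometries by uniqueness.

Since $v\equiv\psi*v$, the fixed point satisfies $\mathcal F(t+Jv)\equiv r$. Taking the divergence gives \eqref{eq:gap}.

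For \eqref{eq:local}, differentiate $v=T(v)$. If $\omega_1=(\dot t,\dot r)$, then
\[
 (\mathrm{Id}-D_vT)Dv[\omega_1]=\dot r-D\mathcal F[\dot t\,],
\]
and \eqref{eq:half} gives the case $k=1$. For $k\ge2$, put $z=t+Jv$. Then $(\mathrm{Id}-D_vT)D^kv$ is a finite sum of terms $-D^j\mathcal F[D^{k_1}z,\dots,D^{k_j}z]$ with $j\ge2$ and all $k_i<k$. Estimate the argument that contains $\omega_1$ in $\|\cdot\|_x$, and the other arguments in $\|\cdot\|$. The induction hypothesis and its supremum over $x$ give the required bound for each term. Applying \eqref{eq:half} once more completes the induction.
\end{proof}

\subsection{Smoothing by independent displacements}

Let $\xi=(\xi_p)_{p\in X}$ be i.i.d.\ vectors with a fixed smooth radial density $\varrho$ supported in $B_{\varepsilon_0/2}$. We now take $t=\xi$.

\begin{lem}\label{lem:smooth}
Let $\ell$ be small and let $\|r\|<\varepsilon_0$.

\textup{(i)} Condition on all displacements except $\xi_p$, and let $q\ne p$. Then $Z_p-p$ and $Z_p-Z_q-(p-q)$ have smooth densities supported in $B_2$, whose derivatives of each order are $\lesssim1$.

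\textup{(ii)} The measure $\E\sum_p\delta_{Z_p(\xi,r)}$ has a density $I_r$ with $|\nabla^kI_r|\lesssim\ell^{-d}$ for $k\ge0$. Its derivatives in $r$ satisfy
\[
 |D_rI_r(x)[\omega_1]|\lesssim\ell^{-d}\|\omega_1\|_x,\qquad
 |D_r^2I_r(x)[\omega_1,\omega_2]|\lesssim\ell^{-d}\|\omega_1\|_x\|\omega_2\| .
\]
\end{lem}

\begin{proof}
A unit direction $\omega$ in the single coordinate $t_p$ has $\|\omega\|_x\le\ell^d$ for all $x$. By \eqref{eq:local}, all derivatives of positive order of $v(t,r)(x)$ in $t_p$ are $\lesssim\ell^d$. So, for small $\ell$, both $Z_p$ and $Z_p-Z_q$ are equal to $t_p$ plus a $\frac12$-Lipschitz function of $t_p$ with bounded derivatives. They are diffeomorphisms from $\{|t_p|<\varepsilon_0\}$ onto their images, and their inverses have bounded derivatives. Since $\varrho$ has compact support in this ball, the change of variables formula gives (i).

The conditional density of $Z_p$ at $x$ is $\varrho(t_p)/\det D_{t_p}Z_p$, evaluated at the solution $t_p$ of $Z_p=x$. It is zero if there is no solution. It is smooth in $(x,r)$, again because the support of $\varrho$ is compact. By the chain rule, a derivative in $r$ is a finite sum of products of derivatives of $v(t,r)(p)$, with bounded coefficients. Each direction $\omega_i$ occurs exactly once in each product. By \eqref{eq:local}, the first two derivatives are $\lesssim\|\omega_1\|_p$ and $\lesssim\|\omega_1\|_p\|\omega_2\|$. Only the $O(\ell^{-d})$ sites with $|p-x|\le1$ contribute at $x$, and for them $\|\cdot\|_p\lesssim\|\cdot\|_x$. Averaging over the other displacements and summing over $p$ gives (ii).
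\end{proof}

\section{Clusters with prescribed mean}\label{sec:clusters}

From now on we set
\begin{equation}\label{eq:scales}
 n=\ell^{-1/2},\qquad \rho=n\ell^{-d},\qquad H_0(\lambda)=(1+\ell|\lambda|)^{-d-1},
\end{equation}
and we fix a radial nonincreasing function $h:\R^d\to[0,1]$ with $\int h\,dm_d\le1$. A field $f$ is \emph{admissible} if $|f|\le\rho/4$. For each admissible $f$ we construct a point process $\Pi_f$ with conditional mean $\rho+f$. Every site of a random net will be the parent of one \emph{correcting point} $Z_p$ and of a number of \emph{free points} comparable to $n$.

\subsection{The free points}

Let $X$ be the random $\ell$-net, independent of $f$. Fix a smooth radial probability density $\eta$, positive on $B_3$ and supported in $B_4$, and put $\eta_p(x)=\ell^{-d}\eta((x-p)/\ell)$. Choose $\kappa=\kappa(d)>0$ so that $\kappa n\sum_p\eta_p\le\rho/4$. Let $I_0$ be the density of Lemma~\ref{lem:smooth} for $r=0$. For small $\ell$ we have $I_0\le\rho/4$. The functions
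\[
 b_p=\kappa n\eta_p+\chi_p\Bigl(\rho+f-I_0-\kappa n\sum_q\eta_q\Bigr)
\]
then satisfy $\kappa n\eta_p\le b_p\le3\rho/2$ and $\sum_pb_p=\rho+f-I_0$.

Apply Lemma~\ref{lem:round} with $\alpha_p=\frac12\int b_p\,dm_d$, and let $N_p=\alpha_p+\sum_q\tau_{pq}\in\Z$. Let $\eta_{pq}$ be the copy of $\eta$, rescaled as a probability density, that is centered at $(p+q)/2$ and supported in the ball of radius $\ell$ about that point.

The correction will alter the mean of the correcting points, and we leave room to compensate for this. Let
\[
 \mathcal E=\{\beta\in C_b(\R^d;\R):\ \beta\equiv0,\ \|\beta\|_\infty\le\ell^{-d+3/4}\},
\]
which is complete in the uniform norm. Fix a real radial Schwartz function $\psi_1$ whose Fourier transform equals one near zero and is supported in $B_{1/2}$. Let $\mathsf G$ be the vector-valued kernel with Fourier transform $(1-\widehat{\psi_1}(\lambda))\lambda/(2\pi i|\lambda|^2)$. It differs from the gradient of the Newtonian kernel by a smooth function, and it decays rapidly at infinity. Thus it is integrable. Moreover $\dv\mathsf G=\delta_0-\psi_1$. For $\beta\in\mathcal E$, the vector field $V_\beta=\mathsf G*\beta$ therefore satisfies $\dv V_\beta=\beta$ and $\|V_\beta\|_\infty\lesssim\|\beta\|_\infty$. Put
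\[
 \beta_p=\dv(\chi_pV_\beta)=\chi_p\beta+\langle\nabla\chi_p,V_\beta\rangle .
\]
These functions are linear in $\beta$, have integral zero, add up to $\beta$, and satisfy $|\beta_p|\lesssim\ell^{-1}\|\beta\|_\infty$. Define
\begin{equation}\label{eq:a}
 a_p=b_p+2\sum_q\tau_{pq}\eta_{pq}-\beta_p .
\end{equation}
The last two terms are $\lesssim\rho\ell^{1/4}$. They are supported in $B_{3\ell}(p)$, where $\kappa n\eta_p\gtrsim\rho$. Hence, for small $\ell$, the function $a_p$ is supported in $B_{4\ell}(p)$ and
\begin{equation}\label{eq:aprop}
 \tfrac12\kappa n\eta_p\le a_p\le2\rho,\qquad \int a_p\,dm_d=2N_p,\qquad \sum_pa_p=\rho+f-I_0-\beta .
\end{equation}
In particular $N_p/n$ lies between two positive constants that depend only on $d$.

We split $a_p$ into two oscillating halves. This will lower the diagonal term at high frequencies. Let $(\zeta_p)$ be i.i.d.\ marks with density proportional to $\ell^dH_0+h$. The integral of this function lies between two positive dimensional constants. Put
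\[
 o_p(x)=\tfrac12\kappa n\,\eta_p(x)\sin\bigl(2\pi\langle\zeta_p,x-p\rangle\bigr).
\]
Since $o_p$ is odd about $p$ and $|o_p|\le a_p$, both functions $(a_p\pm o_p)/(2N_p)$ are probability densities.

Let $\cG$ be generated by $f$, $X$, $\tau$ and $\zeta$, and write $\E_\cG$ for the conditional expectation. Given $\cG$, sample $N_p$ points from each of the two densities at each site $p$, all independently. These are the free points $Y_i$, and $p(i)$ denotes the parent of $Y_i$. Their counting measure $\Pi^{\rm free}$ has conditional mean $\sum_pa_p$.

\subsection{Removing the bias of the correction}

The fluctuation of the free points is recorded by the vector field
\begin{equation}\label{eq:r}
 r=-\ell^d\sum_i\bigl(\Psi_{p(i),Y_i-p(i)}-\E_\cG\Psi_{p(i),Y_i-p(i)}\bigr).
\end{equation}
By \eqref{eq:Psi}, the $i$th term has $\|\cdot\|_x$-norm $\lesssim\ell^{d+1}w(p(i)-x)$. Therefore
\begin{equation}\label{eq:rprop}
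 \|r\|\lesssim n\ell=\ell^{1/2},\qquad \E_\cG r=0,\qquad
 \ell^{-d}\dv r\equiv\Pi^{\rm free}-\E_\cG\Pi^{\rm free}.
\end{equation}
Take the displacements $\xi$ as further independent marks on $X$, and set
\[
 \Pi=\Pi^{\rm free}+\sum_p\delta_{Z_p(\xi,r)} .
\]
By \eqref{eq:gap} and \eqref{eq:rprop},
\begin{equation}\label{eq:frozen}
 \Pi\equiv\sum_p\delta_p+\E_\cG\Pi^{\rm free}.
\end{equation}
Thus the low frequencies of $\Pi$ are determined by the environment. It remains to choose $\beta$.

\begin{prop}\label{prop:mean}
For small $\ell$ and each realization of the environment, there is a unique $\beta\in\mathcal E$ for which $\E_\cG\Pi=(\rho+f)m_d$. It depends measurably on the environment, commutes with isometries, and satisfies $|\nabla^k\beta|\lesssim\ell^{-d}$ for every $k$.
\end{prop}

\begin{proof}
The correcting points have conditional mean $\E_\cG I_r$. By \eqref{eq:aprop}, we need a fixed point of
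\[
 \mathcal T\beta:=\E_\cG I_r-I_0 ,
\]
where the law of $r$ depends on $\beta$. Averaging \eqref{eq:gap} and using $\E_\cG r=0$ gives $\mathcal T\beta\equiv0$. Lemma~\ref{lem:smooth} gives $|\nabla^k\mathcal T\beta|\lesssim\ell^{-d}$.

Expand at $r=0$ and write $I_r(x)=I_0(x)+\mathcal L_xr+\mathcal Q_x(r)$, where $\mathcal L_x$ is linear. By Lemma~\ref{lem:smooth}, $\mathcal L_x$ is continuous for $\|\cdot\|_x$, and
\begin{equation}\label{eq:quad}
 |\mathcal Q_x(r)-\mathcal Q_x(r')|\lesssim\ell^{-d}\max\{\|r\|,\|r'\|\}\,\|r-r'\|_x .
\end{equation}
The series \eqref{eq:r} has centered terms and converges absolutely in $\|\cdot\|_x$. Hence $\E_\cG\mathcal L_xr=0$ and $\mathcal T\beta(x)=\E_\cG\mathcal Q_x(r)$. Taking $r'=0$ in \eqref{eq:quad} gives $\|\mathcal T\beta\|_\infty\lesssim\ell^{-d+1}$. So $\mathcal T$ maps $\mathcal E$ into itself for small $\ell$.

Let $\beta,\beta'\in\mathcal E$. The integers $N_p$ are the same for both. The two densities of any free point differ in $L^1$ by $\lesssim n^{-1}\ell^{d-1}\|\beta-\beta'\|_\infty$. Couple the two versions of each point so that they differ with at most this probability. Then
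\[
 \E_\cG\|r-r'\|_x\lesssim\sum_pn\cdot\ell^{d+1}w(p-x)\cdot n^{-1}\ell^{d-1}\|\beta-\beta'\|_\infty
 \lesssim\ell^d\|\beta-\beta'\|_\infty .
\]
By \eqref{eq:quad} and \eqref{eq:rprop}, $\|\mathcal T\beta-\mathcal T\beta'\|_\infty\lesssim\ell^{1/2}\|\beta-\beta'\|_\infty$. Thus $\mathcal T$ is a contraction for small $\ell$. Its fixed point is the limit of the iterates of zero, which gives measurability and covariance.
\end{proof}

We define $\Pi_f$ by this choice of $\beta$. It is stationary and has intensity $\rho$. It is simple, because the difference of any two of its points has a density given $\cG$; for correcting points this is Lemma~\ref{lem:smooth}(i). Each parent has between one and $O(n)$ descendants, all within distance one. Hence $\Pi_f$ is translation bounded and relatively dense, with deterministic constants. If $d\ge2$ and $f$ is a Poisson factor, then so is $\Pi_f$, since the free points can be sampled from i.i.d.\ marks on $X$. If $d\ge2$ and $f$ is isotropic, then so is $\Pi_f$.

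\section{The spectrum of the cluster process}\label{sec:spec}

The aim of this section is the following result. It says that, apart from $\sigma_f$, the spectrum of $\Pi_f$ lies below $\rho(1-h)m_d$ and falls short of $\rho m_d$ by an integrable amount.

\begin{teo}\label{thm:spec}
There are $K$, $\ell_0$ and $C_1$, depending only on $d$, such that for $\ell\le\ell_0$ and every admissible field $f$,
\[
 \sigma_{\Pi_f}=\sigma_f+\rho\,(1-u_f)\,m_d ,
\]
where $u_f$ is an even $C^1$ function satisfying
\[
 u_f\ge h,\qquad u_f+|\nabla u_f|\le C_1\,H_0*\bigl(\delta_0+h\,m_d+\rho^{-2}\sigma_f\bigr).
\]
If admissible fields $f_k$ converge in law to $f$ in $C(\R^d)$, then $u_{f_k}\to u_f$ pointwise.
\end{teo}

The proof uses three lemmas, whose proofs are deferred to Section~\ref{sec:aux}.

\subsection{The diagonal term and the remainder}

We use the notation of Lemma~\ref{lem:pair}, with $P_i$ running over the free and the correcting points. Distinct free points are conditionally independent, so $\Gamma_{ij}=0$ for them. Each self-pair gives $\Gamma_{ii}=1-|\E_\cG e_\lambda(P_i)|^2$. The expected number of indices with parent in $Q$ is $\rho$. By the parallelogram law, the sum of $|\E_\cG e_\lambda(Y_i)|^2$ over the free points of $p$ is $(|\widehat{a_p}|^2+|\widehat{o_p}|^2)/(2N_p)$. Therefore
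\begin{equation}\label{eq:split}
 s=\rho-\mathcal D+\cR,\qquad
 \mathcal D(\lambda):=\E\sum_{p\in X\cap Q}\frac{|\widehat{a_p}(\lambda)|^2+|\widehat{o_p}(\lambda)|^2}{2N_p}.
\end{equation}
The remainder $\cR$ collects the terms $\Gamma_{ii}-1$ of the correcting points, and the terms $\Gamma_{ij}$, $i\ne j$, that involve a correcting point. In the next three lemmas $\ell$ is small in terms of $d$ and $K$.

\begin{lem}\label{lem:D}
The function $\mathcal D$ is $C^1$ and
\[
 \mathcal D+|\nabla\mathcal D|\lesssim\rho\,H_0*\bigl(\delta_0+h\,m_d+\rho^{-2}\sigma_f\bigr).
\]
There is $c_*>0$, depending only on $d$ and not on $K$, such that
\[
 \mathcal D(\lambda)\ge
 \begin{cases}
 c_*\rho, & \ell|\lambda|\le1/32,\\
 c_*\rho\,\bigl(H_0(\lambda)+\ell^{-d}h(\lambda)\bigr), & \ell|\lambda|\ge1/32 .
 \end{cases}
\]
\end{lem}

\begin{lem}\label{lem:R}
The summability hypothesis of Lemma~\ref{lem:pair} holds. The function $\cR$ is $C^1$, and
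\[
 |\cR(\lambda)|+|\nabla\cR(\lambda)|\lesssim\rho\,\ell^{1/4}(1+|\lambda|)^{-d-1}.
\]
\end{lem}

\begin{lem}\label{lem:cont}
For each $\lambda$, the number $s(\lambda)$ is continuous under convergence in law of the admissible field $f$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Choose $K\ge1$ with $m_d(B_K)\ge2/c_*$. Put $u_f=1-s/\rho=(\mathcal D-\cR)/\rho$. The formula for $\sigma_{\Pi_f}$ follows from Lemma~\ref{lem:pair} and Proposition~\ref{prop:mean}. The upper bound and the continuity follow from the three lemmas, since $(1+|\lambda|)^{-d-1}\le H_0(\lambda)$.

It remains to prove $u_f\ge h$. If $\widehat\varphi$ has compact support in $\{|\lambda|<K\}$, then $\Pi_f(\varphi)$ is $\cG$-measurable by \eqref{eq:frozen}. By \eqref{eq:condvar}, $s$ vanishes on this ball, and there $u_f=1\ge h$.

For small $\ell$ we have $|\cR|\le\frac12c_*\rho H_0\le\frac12\mathcal D$, and so $u_f\ge\mathcal D/(2\rho)$ everywhere. If $K\le|\lambda|\le1/(32\ell)$, the monotonicity of $h$ gives
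\[
 h(\lambda)\le\frac1{m_d(B_K)}\le\frac{c_*}2\le u_f(\lambda).
\]
If $|\lambda|\ge1/(32\ell)$, then $u_f(\lambda)\ge\frac12c_*\ell^{-d}h(\lambda)\ge h(\lambda)$ for small $\ell$.
\end{proof}

\subsection{Proofs of the auxiliary estimates}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Recall that $N_p$ is comparable to $n$ and that $X$ has intensity $\iota\ell^{-d}$. If $\ell|\lambda|\le1/32$, the phase of $e_\lambda(x-p)$ is at most $\pi/4$ in absolute value on $B_{4\ell}(p)$. Then $|\widehat{a_p}(\lambda)|\ge\sqrt2N_p$, which gives the first lower bound.

For the second, put $y=\ell\lambda$ and note that
\begin{equation}\label{eq:ohat}
 |\widehat{o_p}(\lambda)|=\tfrac14\kappa n\,|\widehat\eta(y-\ell\zeta_p)-\widehat\eta(y+\ell\zeta_p)| .
\end{equation}
The density of $\ell\zeta_p$ is radial and nonincreasing. At $y$ it is at least a dimensional constant times $H_0(\lambda)+\ell^{-d}h(\lambda)$. It is therefore enough to bound
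\[
 \int_{|z|\le|y|}|\widehat\eta(y-z)-\widehat\eta(y+z)|^2\,dz
\]
from below for $|y|\ge1/32$. This integral is continuous in $y$. It is positive for $y\ne0$, because $\widehat\eta(2y)\ne\widehat\eta(0)$. It stays away from zero as $|y|\to\infty$, as one sees by restricting $z$ to a small fixed ball about $y$. No constant in these two arguments depends on $K$.

For the upper bound, write $a_p=\chi_pf+a_p'$. We claim that $|\nabla^ka_p'|\lesssim\rho\ell^{-k}$. For all terms of \eqref{eq:a} other than $\beta_p$, this follows from their definition and Lemma~\ref{lem:smooth}(ii). For $\beta_p=\dv(\chi_pV_\beta)$, use $|V_\beta|\lesssim\ell^{-d+3/4}$ together with the bound $|\nabla^jV_\beta|\lesssim\ell^{-d}$, $j\ge1$, which follows from Proposition~\ref{prop:mean}. Integration by parts now gives $|\widehat{a_p'}|^2\lesssim n^2H_0$. Since $f$ is independent of $X$,
\[
 \E\bigl[|\widehat{\chi_pf}(\lambda)|^2\bigm|X\bigr]=\int|\widehat{\chi_p}(\lambda-\lambda')|^2\,d\sigma_f(\lambda')
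 \lesssim\ell^{2d}(H_0*\sigma_f)(\lambda)=n^2\rho^{-2}(H_0*\sigma_f)(\lambda).
\]
Finally, \eqref{eq:ohat} and the inequality $H_0*H_0\lesssim\ell^{-d}H_0$ give
\[
 \E\bigl[|\widehat{o_p}|^2\bigm|X\bigr]\lesssim n^2H_0*(\ell^dH_0+h)\lesssim n^2(H_0+H_0*h).
\]
Dividing by $2N_p$ and summing over $p$ gives the bound for $\mathcal D$.

The moduli of the Fourier transforms do not change when $p$ is translated to the origin. Differentiating the translated transforms multiplies $a_p$ and $o_p$ by $-2\pi i(x-p)$, and the three estimates above hold equally with this factor. The Cauchy--Schwarz inequality then gives the bound for $\nabla\mathcal D$. Differentiation under the expectation is justified because the summands and their gradients have deterministic bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
We combine a bound that decays in frequency with one that decays in space. Let $P_j=Z_q$ be a correcting point. Condition on everything except $\xi_q$ and apply Lemma~\ref{lem:smooth}(i). For every $k$ and every $i\ne j$, this gives
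\begin{equation}\label{eq:freq}
 |\Gamma_{jj}(\lambda)-1|+|\Gamma_{ij}(\lambda)|\lesssim(1+|\lambda|)^{-k}.
\end{equation}

Given $\cG$, all points are functions of the independent variables $\xi_p$ and $Y_i$. By \eqref{eq:local} with $k=1$, changing $\xi_p$ moves $Z_q$ by $\lesssim\mathbf 1_{p=q}+\ell^dw(p-q)$. Changing a free point $Y_i$ moves that point by at most $8\ell$, and moves $Z_q$ by $\lesssim\ell^{d+1}w(p(i)-q)$. The function $e_\lambda$ is $2\pi|\lambda|$-Lipschitz. So \eqref{eq:osc} and \eqref{eq:w} give, for $i\ne j$ and $p=p(i)$,
\begin{equation}\label{eq:space}
 |\Gamma_{ij}(\lambda)|\lesssim|\lambda|^2\,w(p-q)\times
 \begin{cases}
 \ell^d+n\ell^{d+2}\lesssim\ell^d, & P_i\text{ correcting},\\
 \ell^{d+2}, & P_i\text{ free}.
 \end{cases}
\end{equation}
Take the geometric mean of \eqref{eq:freq} and \eqref{eq:space}, with exponents $1/(4d)$ and $1-1/(4d)$, and with $k$ large. We obtain
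\begin{equation}\label{eq:both}
 |\Gamma_{ij}(\lambda)|\lesssim(1+|\lambda|)^{-d-1}(1+|p-q|)^{-d-2}\times
 \begin{cases}
 \ell^{d-1/4}, & P_i\text{ correcting},\\
 \ell^{d+1}, & P_i\text{ free}.
 \end{cases}
\end{equation}
The same bound holds for $\Gamma_{ji}=\overline{\Gamma_{ij}}$. This proves the summability hypothesis.

The function $\Gamma_{ij}$ is the Fourier transform of a measure supported in $B_2(p-q)$. Multiplying this measure by $x$ times a smooth cutoff around that ball shows that $\nabla\Gamma_{ij}$ is the convolution of $\Gamma_{ij}$ with a function bounded by $C(1+|p-q|)(1+|\lambda|)^{-2d-2}$. Hence $\nabla\Gamma_{ij}$ satisfies \eqref{eq:both} with one extra factor $1+|p-q|$, which is still summable. In the same way, $|\nabla\Gamma_{jj}|\lesssim(1+|\lambda|)^{-d-1}$.

A unit cube contains the parents of $O(\ell^{-d})$ correcting points and $O(\rho)$ free points. Summing the three kinds of terms, we find
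\[
 (1+|\lambda|)^{d+1}\bigl(|\cR|+|\nabla\cR|\bigr)
 \lesssim\ell^{-d}+\ell^{-2d}\ell^{d-1/4}+\rho\,\ell^{-d}\ell^{d+1}
 =\rho\,\bigl(\ell^{1/2}+\ell^{1/4}+\ell\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
By Skorokhod's representation theorem we may assume that $f_k\to f$ locally uniformly, almost surely. Use the same net, rounding variables and marks $\zeta$ for all $k$, independent of the fields. By Lemma~\ref{lem:round}, almost surely each $b_p$ and each $\tau_{pq}$ converges, and each $N_p$ is eventually equal to its limit. Fix such a realization.

The fixed points $\beta^{(k)}$ are uniformly bounded and uniformly Lipschitz. Suppose that a subsequence converges locally uniformly to $\beta$. Then $\beta\in\mathcal E$, and $V_{\beta^{(k)}}\to V_\beta$ locally uniformly along the subsequence. The densities of the free points at each site converge in $L^1$ to those built from $f$ and $\beta$. Couple these points so that, at each site, they agree with probability tending to one. Dominated convergence in \eqref{eq:r} gives $\E_\cG\|r^{(k)}-r\|_x\to0$ for every $x$. By Lemma~\ref{lem:smooth}(ii) we may pass to the limit in the fixed point equation. Thus $\beta$ is the unique fixed point for $f$, and the whole sequence converges.

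Use this coupling with the same displacements $\xi$ for all $k$. By \eqref{eq:local}, each $Z_p$ also converges in probability. Hence each $\Gamma_{ij}(\lambda)$ converges. The bounds \eqref{eq:both} do not depend on $f$, so $s(\lambda)$ converges by dominated convergence.
\end{proof}

\section{The realization theorems}\label{sec:proofs}

\subsection{Balancing the diagonal term}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mixing}]
If $(\rho,g)$ is realizable, then $\rho\int|\widehat\varphi|^2\,d(m_d+\rho\nu)$ is a variance for every real Schwartz function $\varphi$. So \eqref{eq:pos} is necessary.

For sufficiency, fix $\ell\le\ell_0$ so small, in terms of $d$ only, that the two requirements below are met. Set
\[
 c_d=\ell^{d+1/2}.
\]
A dilation of space preserves realizability, the condition \eqref{eq:pos} and the value of $\bM(\nu)$. We may therefore assume that $\rho=\ell^{-d-1/2}$, as in \eqref{eq:scales}. Then $\bM(\rho\nu)<1$. Choose a radial nonincreasing $h\ge0$ with $\rho\nu\ge-h\,m_d$ and $\rho|\nu|(\R^d)+\int h\,dm_d\le1$. By \eqref{eq:pos} we may replace $h$ by $\min\{h,1\}$. This is the only use of that condition. Now $h$ is as in Section~\ref{sec:clusters}, and
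\[
 \sigma_0:=\rho\nu+h\,m_d
\]
is a positive symmetric measure of mass at most one. By Proposition~\ref{prop:fields}(i) there is a field $f^0$ with $\sigma_{f^0}=\sigma_0$ and $|f^0|\lesssim1$.

Put $H=H_0*(\delta_0+h\,m_d+\sigma_0)$. This function is even, positive and Lipschitz, and it tends to zero at infinity. It satisfies
\[
 \|H\|_1\lesssim\ell^{-d},\qquad H_0*H\lesssim\ell^{-d}H,\qquad |\nabla H|\le(d+1)H\quad\text{a.e.}
\]
Moreover $h\le C_2H$ for a dimensional constant $C_2$. Indeed, $H_0\gtrsim1$ on $B_1$, and for $|\lambda|\ge1$ the integral of $h$ over $B_1(\lambda)\cap B_{|\lambda|}$ is $\gtrsim h(\lambda)$.

Let $A=\max\{2C_1,(d+1)C_2\}$. Let $\mathcal U$ be the set of even Lipschitz functions $u$ such that
\[
 h\le u\le AH,\qquad |\nabla u|\le AH\quad\text{a.e.}
\]
This set is convex and contains $C_2H$. By the Arzel\`a--Ascoli theorem it is compact in $C_0(\R^d)$. Since $h$ is continuous almost everywhere, Proposition~\ref{prop:fields}(ii) applies to the family $\{u-h:u\in\mathcal U\}$. For $u\in\mathcal U$ define
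\[
 f[u]=\sqrt\rho\,\bigl(f^0+f_{u-h}\bigr),
\]
with independent summands. Then
\[
 \sigma_{f[u]}=\rho\sigma_0+\rho(u-h)m_d,\qquad
 |f[u]|\lesssim\sqrt\rho\,\ell^{-d/2}=\rho\,\ell^{1/4}.
\]
Our first requirement on $\ell$ is that the last bound makes $f[u]$ admissible.

Let $\mathcal S(u)=u_{f[u]}$ be the function of Theorem~\ref{thm:spec}. It is even, it is at least $h$, and
\[
 \mathcal S(u)+|\nabla\mathcal S(u)|\le C_1\bigl(H+\rho^{-1}A\,H_0*H\bigr)\le C_1\bigl(1+CA\ell^{1/2}\bigr)H ,
\]
where $C$ depends only on $d$. Our second requirement is $CA\ell^{1/2}\le1$. Then $\mathcal S$ maps $\mathcal U$ into itself.

The map $\mathcal S$ is continuous. Indeed, uniform convergence of $u$ gives convergence in law of $f[u]$, and hence pointwise convergence of $\mathcal S(u)$. On the compact set $\mathcal U$, pointwise convergence is uniform. By Schauder's theorem there is $u\in\mathcal U$ with $\mathcal S(u)=u$. For $\Pi=\Pi_{f[u]}$ we obtain
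\[
 \sigma_\Pi=\rho\sigma_0+\rho(u-h)m_d+\rho(1-u)m_d=\rho\,m_d+\rho^2\nu .
\]
Thus $\Pi$ realizes $(\rho,g)$, and Theorem~\ref{thm:main} is proved.

Under the hypotheses of Theorem~\ref{thm:mixing}, $\sigma_0$ has an even nonnegative density that is continuous almost everywhere. Take $f^0$ from Proposition~\ref{prop:fields}(ii) instead. Again $|f^0|\lesssim1$, so one choice of $\ell$ serves for both theorems. Now $f[u]$ is a Poisson factor, and so is $\Pi$. If the density of $\nu$ is radial, restrict $\mathcal U$ to its radial members. This subset still contains $C_2H$. It is preserved by $\mathcal S$, because $f[u]$ and $\Pi_{f[u]}$ are then isotropic.
\end{proof}

\subsection{A single configuration}

The process of Theorem~\ref{thm:main} need not be ergodic, so we piece together independent copies of it.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Let $\Pi$ be the process just constructed, and let $\gamma=\rho\delta_0+\rho^2g\,m_d$. Divide $[-4,4)^d$ into unit cubes. For each $j\ge1$, divide $[-4^{j+1},4^{j+1})^d\setminus[-4^j,4^j)^d$ into cubes of side $2^j$. Call all these cubes $Q_k$. Take independent copies $\Pi_k$ of $\Pi$, and let $\Lambda=\bigcup_k(\Pi_k\cap Q_k)$. The process $\Pi$ is translation bounded and relatively dense with deterministic constants, and the sides of the cubes tend to infinity. So $\Lambda$ has both properties.

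Fix a real $\varphi\in C_c(\R^d)$ and put $U_k=\sum_{x,y\in\Pi_k\cap Q_k}\varphi(x-y)$. In this proof constants may depend on $\Pi$ and $\varphi$. The $U_k$ are independent, $|U_k|\le C\,m_d(Q_k)$, and $\E U_k/m_d(Q_k)\to\gamma(\varphi)$ as the side of $Q_k$ grows. Moreover,
\[
 \sum_{x,y\in\Lambda\cap B_R}\varphi(x-y)=\sum_{Q_k\subset B_R}U_k+o(R^d).
\]
To see this, note that every omitted pair that contributes has a point near the boundary of a cube, or in a cube that meets the sphere of radius $R$. These regions occupy a volume $o(R^d)$ in $B_R$.

The cubes in $B_R$ have side $O(R^{1/2})$, so $\sum_{Q_k\subset B_R}m_d(Q_k)^2=O(R^{3d/2})$. By Hoeffding's inequality, the sum of the $U_k$ deviates from its mean by more than $\varepsilon R^d$ with probability at most $2\exp(-c\varepsilon^2R^{d/2})$. The Borel--Cantelli lemma shows that the normalized pair sum tends to $\gamma(\varphi)$ almost surely along integer radii. Translation boundedness extends this to all radii. It also extends it from a countable dense family of test functions in each ball to all of $C_c(\R^d)$. Hence almost every $\Lambda$ has autocorrelation $\gamma$, and $\widehat\gamma=\rho\,m_d+\rho^2\delta_0+\rho^2\nu$.
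\end{proof}

\subsection{Some examples}

The first example shows that the terminal density is reached for every smooth, rapidly decaying profile of small amplitude.

\begin{exa}
Let $\varphi$ be a real even Schwartz function, and let $g=1+\varepsilon\varphi$ with $\varepsilon>0$. Then $\nu=\varepsilon\widehat\varphi\,m_d$, and $\bM(\nu)<c_d$ for small $\varepsilon$. For such $\varepsilon$, the pair $(\rho,g)$ is realizable exactly when
\[
 \rho\,\varepsilon\,\sup_\lambda\bigl(-\widehat\varphi(\lambda)\bigr)\le1 .
\]
If $\varphi\le0$ and $\varphi\ne0$, the maximal density is $\|g-1\|_1^{-1}$, which is $e$ times the bound of \cite{AmS,KLS}. At this density $S(0)=0$, so the realizing process is hyperuniform.
\end{exa}

Slowly decaying correlations are allowed as well.

\begin{exa}
Corollary~\ref{cor:S} applies to $S(\lambda)=\min\{1,|\lambda|^\alpha\}$ for every $\alpha>0$, with a threshold independent of $\alpha$. It applies to $S(\lambda)=\max\{1,|\lambda|^{-\alpha}\}$ for $0<\alpha<d$. It also applies to $S=1-\mathbf 1_\Omega$, where $\Omega$ is any bounded symmetric set whose boundary has measure zero. In the last case there is no diffuse scattering in $\Omega$, and outside $\Omega$ the scattering is exactly that of a Poisson process. For $d\ge2$, all these targets have mixing realizations at every sufficiently high density.
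\end{exa}

Finally, there is no restriction on the spectral type in a bounded range of frequencies.

\begin{exa}\label{ex:singular}
Let $\mu$ be any finite positive symmetric measure on a ball $B_L$. Put $\nu=\rho^{-2}\mu-\rho^{-1}m_d|_{B_L}$. Then \eqref{eq:pos} holds, and
\[
 \bM(\nu)\le\rho^{-2}\mu(B_L)+2\rho^{-1}m_d(B_L).
\]
By Theorem~\ref{thm:set}, there is a dimensional constant $C_d$ such that, for $\rho\ge C_d\bigl(L^d+\mu(B_L)^{1/2}\bigr)$, some point set with unit weights has diffraction
\[
 \rho^2\delta_0+\mu+\rho\,m_d|_{\R^d\setminus B_L}.
\]
The pure point, singular continuous and absolutely continuous parts of $\mu$ are all arbitrary.
\end{exa}

\begin{thebibliography}{99}\small

\bibitem{AGL} M.~Aizenman, S.~Goldstein and J.~L.~Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, \emph{J. Stat. Phys.} 103 (2001).

\bibitem{AmS} R.~V.~Ambartzumian and H.~S.~Sukiasian, Inclusion-exclusion and point processes, \emph{Acta Appl. Math.} 22 (1991).

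\bibitem{AS} J.~Antezana and L.~Scazzola, Diffraction of randomly perturbed atomic measures, arXiv:2611.37253.

\bibitem{BBM} M.~Baake, M.~Birkner and R.~V.~Moody, Diffraction of stochastic point sets: explicitly computable examples, \emph{Comm. Math. Phys.} 293 (2010).

\bibitem{Bj1} M.~Bj\"orklund, Stealthy point processes and lattice induction, arXiv:2607.25616.

\bibitem{Bj2} M.~Bj\"orklund, Hyperuniform Delone realizations and rigidity, arXiv:2608.16547.

\bibitem{CL} O.~Costin and J.~L.~Lebowitz, On the construction of particle distributions with specified single and pair densities, \emph{J. Phys. Chem. B} 108 (2004).

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed., Springer, 2003.

\bibitem{Fr} F.~Frommer, The Kirkwood closure point process: a solution of the Kirkwood--Salsburg equations for negative activities, preprint, 2025.

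\bibitem{GJT} A.~Gabrielli, M.~Joyce and S.~Torquato, Tilings of space and superhomogeneous point processes, \emph{Phys. Rev. E} 77 (2008).

\bibitem{GP} C.~Garrod and J.~K.~Percus, Reduction of the $N$-particle variational problem, \emph{J. Math. Phys.} 5 (1964).

\bibitem{Hof} A.~Hof, Diffraction by aperiodic structures at high temperatures, \emph{J. Phys. A} 28 (1995).

\bibitem{KL} M.~N.~Kolountzakis and N.~Lev, On non-periodic tilings of the real line by a function, \emph{Int. Math. Res. Not.} (2016).

\bibitem{KLS} T.~Kuna, J.~L.~Lebowitz and E.~R.~Speer, Realizability of point processes, \emph{J. Stat. Phys.} 129 (2007); arXiv:math-ph/0612075.

\bibitem{KLS2} T.~Kuna, J.~L.~Lebowitz and E.~R.~Speer, Necessary and sufficient conditions for realizability of point processes, \emph{Ann. Appl. Probab.} 21 (2011).

\bibitem{LM} D.~Lenz and R.~V.~Moody, Stationary processes and pure point diffraction, \emph{Ergodic Theory Dynam. Systems} 37 (2017).

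\bibitem{LK} L.~Lotz and M.~A.~Klatt, Persistence of asymptotic variance under transport: from hyperfluctuation to stealthy hyperuniformity, arXiv:2605.22803.

\bibitem{MU} A.~S.~Marks and S.~T.~Unger, Borel circle squaring, \emph{Ann. of Math.} 186 (2017).

\bibitem{TS} S.~Torquato and F.~H.~Stillinger, New conjectural lower bounds on the optimal density of sphere packings, \emph{Experiment. Math.} 15 (2006).

\bibitem{UST} O.~U.~Uche, F.~H.~Stillinger and S.~Torquato, Constraints on collective density variables: two dimensions, \emph{Phys. Rev. E} 70 (2004).

\bibitem{Yamada} M.~Yamada, Geometrical study of the pair distribution function in the many-body problem, \emph{Progr. Theoret. Phys.} 25 (1961).

\bibitem{ZT} G.~Zhang and S.~Torquato, Realizable hyperuniform and nonhyperuniform particle configurations with targeted spectral functions via effective pair interactions, \emph{Phys. Rev. E} 101 (2020); arXiv:2004.02378.

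\end{thebibliography}

\end{document}
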